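# Coding over N solitons with noise tolerance independent of N and a constant gap to the Shannon rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frumin, Gelash and Turitsyn proposed to carry data on the 4N parameters of an N-soliton signal, and introduced soliton orthogonal frequency division multiplexing (SOFDM). They left open whether such signals can be decoded in noise when N is large. We show that they can. First, we bound the errors of all four parameters of each soliton in a line with amplifier noise, without expanding in the noise or in the nonlinearity. The other solitons enter the bound through a single separation constant, and for eigenvalues this dependence is sharp. For SOFDM the constant is bounded below independently of N. Then we construct strictly time-limited SOFDM blocks in which all 4N parameters are modulated. A receiver that reads only their discrete spectrum recovers log₂SNR − O(1) bits per complex degree of freedom of the block, uniformly in N.

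## Introduction

Propagation in a path-averaged fibre line with anomalous dispersion is governed by the nonlinear Schrödinger equation (NLSE)

$$iq_z+\tfrac12 q_{tt}+|q|^2q=0. \tag{1}$$

The inverse scattering transform [1,2] assigns to each soliton in q an eigenvalue and a norming constant. Both evolve trivially in z, which makes them natural information carriers [3,4].

Frumin, Gelash and Turitsyn [5] proposed to modulate N solitons as one block. In their SOFDM scheme the eigenvalues have a common imaginary part and equidistant real parts. They demonstrated phase modulation of six solitons, and identified stability against noise and against growth of N as the outstanding problem.

Later work describes the noise of the discrete spectrum by perturbation theory [6–8]. The covariances are integrals of eigenfunctions, and neither their growth with N nor the neglected terms are controlled. Achievable rates have been derived in perturbative models of well separated solitons [9,10], and for general signals to leading order in the noise [11]. Stability theorems for the discrete SU(2) transform, such as [12], assume that no solitons are present.

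Multi-soliton signal sets found by search exceed 3 bit/s/Hz on short links [13]. Span et al. [14] minimised the time–bandwidth product numerically for N ≤ 3, estimated it for larger N, and described the spectral efficiency of soliton transmission as an open problem. The benchmark is Shannon's log₂(1+SNR), which is also an upper bound for the discretised noisy NLSE [15].

Here we prove error bounds that hold for every N and use them to reach this benchmark up to an additive constant. To our knowledge, neither result was previously available. Proofs are given in the Supplemental Material.

## N-soliton blocks in a line with amplifier noise

Write ξ = ω + iη and consider the Zakharov–Shabat system

$$v_t=\begin{pmatrix}-i\xi&q\\-\bar q&i\xi\end{pmatrix}v .$$

Let $me^{-i\xi t}$ and $ne^{i\xi t}$ be its solutions with m → (1,0) as t → −∞ and n → (0,1) as t → +∞. Set

$$a=m_1n_2-m_2n_1,\qquad b(\omega)=\lim_{t\to+\infty}e^{-2i\omega t}m_2 .$$

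The eigenvalues $\xi_k=\omega_k+i\eta_k$ are the zeros of a in the upper half-plane. The norming constants are defined by $m=b_ke^{2i\xi_kt}n$ at $\xi=\xi_k$. Under (1), a is conserved, while b and $b_k$ are multiplied by $e^{2i\xi^2z}$. The soliton position is $t_k=\log|b_k|/(2\eta_k)$. The kernel coefficients $c_k$ of [5] are proportional to $1/(b_ka'(\xi_k))$.

We use the following standard result [2]. A Schwartz function b with |b| < 1, finitely many distinct $\xi_k$, and nonzero $b_k$ determine a unique Schwartz signal q. Its coefficient a and its energy E are

$$a(\xi)=\prod_k\frac{\xi-\xi_k}{\xi-\bar\xi_k}\,\exp\!\Big(\frac1{2\pi i}\int\frac{\log(1-|b|^2)}{\omega-\xi}\,d\omega\Big),\qquad E=4\sum_k\eta_k-\frac1\pi\int\log(1-|b|^2)\,d\omega. \tag{2}$$

The line has length L and contains any finite number of amplifiers. Between them the field obeys (1). Amplifier j adds $\sum_l g_{jl}e_{jl}(t)$, a finite sum of Schwartz functions with independent standard circular complex Gaussian coefficients. Let $V_j(t,s)=\sum_l e_{jl}(t)\overline{e_{jl}(s)}$ be its covariance. We assume only that

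$$\sum_j\|V_j\|_{L^2\to L^2}\le N_0,\qquad \sum_j\iint|V_j(t,s)|\,dt\,ds\le\rho . \tag{3}$$

Thus $N_0$ bounds the accumulated noise spectral density, and $\rho/N_0$ measures the duration of the noise. For example, take noise in a smooth time window of length T′, flat over an arbitrarily wide band and with a de la Vallée Poussin roll-off. Then $\rho\le3N_0T'$. No bound below depends on the number of amplifiers, so the model includes split-step distributed noise with an arbitrarily fine step.

For a simple eigenvalue define

$$\delta_k=2\eta_k|a'(\xi_k)|\in(0,1].$$

For a pure N-soliton signal, $\delta_k=\prod_{j\ne k}|\xi_k-\xi_j|/|\xi_k-\bar\xi_j|$. This is the separation constant of Carleson's interpolation theorem [16].

**Theorem 1.** *Let $\xi_k$ be a simple eigenvalue of any Schwartz input signal. For x ≥ 1 put*

$$\kappa=x\sqrt{2N_0/\eta_k}+\rho/2 .$$

*(a) Suppose $\kappa\le\delta_k^2/80$. With probability at least $1-8e^{-x^2}$, the output has exactly one eigenvalue $\hat\xi_k$ within distance $\eta_k\delta_k/20$ of $\xi_k$, and*

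$$|\hat\xi_k-\xi_k|\le4\eta_k\kappa/\delta_k .$$

*(b) There is an absolute constant C with the following property. Suppose $\beta:=C\kappa(\delta_k^{-2}+\eta_k^2L\,\delta_k^{-1})\le\tfrac12$. With probability at least $1-12e^{-x^2}$, the conclusion of (a) holds and the output norming constant $\hat b_k$ satisfies*

$$\Big|\log\frac{\hat b_k}{b_ke^{2i\xi_k^2L}}+2i(\hat\xi_k-\xi_k)(t_k-2\omega_kL)\Big|\le\beta \tag{4}$$

*for a suitable branch of the logarithm. Here $b_k$ and $t_k$ are the input values.*

The second term in (4) refers the position and phase to the noiseless trajectory of the soliton. The term proportional to L in β accounts for the Gordon–Haus and Gordon–Mollenauer effects [17].

The theorem involves neither the number of solitons nor the energy or bandwidth of the signal. The total noise energy need not be small, and the noise may create other solitons.

The factor $1/\delta_k$ in (a) cannot be improved for any eigenvalue constellation. Let $v_k$ be the first-order variance of $\xi_k$ under additive white noise of unit spectral density.

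**Proposition 2.** *Every signal satisfies $v_k\le2\eta_k/\delta_k^2$. For any distinct $\xi_1,\dots,\xi_N$, the N-soliton signal with all $b_j=1$ satisfies $v_k\ge\eta_k/(4\delta_k^2)$ for every k.*

## Noise tolerance of the solitonic OFDM method

In SOFDM with time slot T the eigenvalues are $\xi_k=2\pi k/T+iA$. Euler's product for the hyperbolic sine gives, for every N,

$$\delta_k\ge\prod_{j\ge1}\Big(1+\frac{A^2T^2}{\pi^2j^2}\Big)^{-1}=\frac{AT}{\sinh AT}. \tag{5}$$

Consider the quaternary phase modulation tested in [5], and suppose $\rho\le\sqrt{N_0/A}$. Taking β = 1/2 in Theorem 1 bounds the error probability of each symbol by

$$12\exp(-cA/N_0),$$

where c > 0 depends only on AT and A²L. The same bound holds for six solitons and for any larger number.

For the central solitons, (5) becomes an equality as N → ∞. By Proposition 2, the worst-case sensitivity of SOFDM therefore grows exponentially with AT, while it stays bounded in N.

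## Time-limited solitonic OFDM and its information rate

Pure multi-solitons have exponential tails. Following the idea of b-modulation [18], we remove the tails by adding a weak continuous spectrum. Shepelsky et al. [19] showed that a given band-limited b admits solitons at the zeros of $1-b(\xi)\overline{b(\bar\xi)}$ without loss of compact support. We need the converse: the solitons are dictated by the data, and b must be found.

Scale time so that T = 2π. Let k run over N consecutive integers with |k| ≤ N/2. The data carried by soliton k are

$$u_k\in[0,\tfrac14],\qquad y_k\in[-\tfrac14,\tfrac14],\qquad \lambda_k\in[-1,1]+i[0,\pi).$$

**Theorem 3.** *There is an absolute constant $A_0$ such that the following holds for $A\ge A_0$, ℓ > 0 and $N\ge N_1(A,\ell)$. For all data there is a Schwartz signal with these properties.*

*(a) Its discrete spectrum consists exactly of*

$$\xi_k=k\pm u_k+i(A+y_k),\qquad b_k=\pm e^{\lambda_k}.$$

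*The signs in $\xi_k$ are a fixed function of the sequence $(u_k)$.*

*(b) It vanishes for $|t|>\pi+1/(2N)$. The solitons carry all but a fraction $O(A^{-3})$ of its energy.*

*(c) Under noiseless propagation to any z ≤ ℓ/N, all but a fraction o(1) of its energy lies in $|t|\le\pi+Nz+O(N^{-1/2})$. All but a fraction o(1) lies in the centred frequency band of width W = N/π. Both statements hold as N → ∞, uniformly in z and in the data.*

Such a block occupies WT = 2N complex degrees of freedom, which matches its 4N real parameters. Let $S=E_{\max}/(WTN_0)$ be the signal-to-noise ratio per degree of freedom, where $E_{\max}$ is the largest block energy.

**Theorem 4.** *Take A, ℓ and N as in Theorem 3. Let L ≥ 0, 0 < p < 1 and $\rho\le\sqrt{N_0}$. There is a codebook of $2^B$ such blocks, with a receiver that uses only the output eigenvalues and norming constants, such that every block is decoded incorrectly with probability at most p and*

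$$\frac{B}{WT}\ \ge\ \max\Big\{\log_2\frac{pS}{1+L},\ \ \frac12\log_2(pS)\Big\}-C_A . \tag{6}$$

*The constant $C_A$ depends only on A.*

Take $A=A_0$, fix p, and let L ≤ 1. Then (6) is Shannon's rate up to a constant independent of N and S. Each soliton carries $2\log_2S-O(1)$ bits.

At fixed S, the out-of-band energy o(N) is negligible against the in-band noise energy $2NN_0$, so the comparison with Shannon's formula is fair. The condition on ρ allows noise lasting of order $\sqrt S$ block lengths.

For L = ℓ/N, the product of launch power and distance is about 2Aℓ/π, and ℓ is arbitrary. The result is therefore not restricted to weak nonlinearity. If the dispersive broadening in Theorem 3(c) is charged as guard time, the rate is multiplied by $(1+\ell/\pi)^{-1}$.

## Discussion and Conclusion

The number of solitons is not an obstacle to N-soliton coding. The worst-case noise of each eigenvalue is set by its separation constant, and SOFDM keeps that constant bounded below. With a weak continuous spectrum added to confine the block, modulation of the discrete spectrum attains the Shannon rate up to a constant.

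The results have definite limits. They concern one block, so crosstalk within a train of blocks is not treated. The constants are not optimised, and the codebook is obtained by an existence argument without a fast decoder. Finally, $C_A$ grows with A, so we do not claim that the capacity of a fixed link grows without bound with launch power.

# Supplemental Material

The letters C and c denote positive constants. They are absolute unless stated otherwise.

## S1. Bounds valid for every signal

For a smooth function F of the signal, let DF denote its real-linear derivative and put $[F]=\sup_{\|f\|_2=1}|DF[f]|$. Let $\sigma_j=\|V_j\|$ and $\rho_j=\iint|V_j|$. Define

$$\mathcal G_jF=\tfrac14\sum_l\big(D^2F[e_{jl},e_{jl}]+D^2F[ie_{jl},ie_{jl}]\big).$$

**Lemma 5.** *Let η > 0, and let F be a(ξ) or a component of m(t,ξ) or n(t,ξ). For every Schwartz signal,*

$$|F|\le1,\qquad[F]\le\eta^{-1/2},\qquad|\mathcal G_jF|\le\rho_j/2 .$$

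*Proof.* The vector m solves

$$m_t=\begin{pmatrix}0&q\\-\bar q&2i\xi\end{pmatrix}m .$$

The potential enters through an anti-Hermitian matrix. Together with the corresponding equation for n, this gives

$$\partial_t|m|^2=-4\eta|m_2|^2,\qquad\partial_t|n|^2=4\eta|n_1|^2. \tag{S1}$$

Hence the propagator U(t,s) of the m-equation is a contraction for t ≥ s. Also $|m|,|n|\le1$ and $\|m_2\|_2,\|n_1\|_2\le1/(2\sqrt\eta)$.

For a unit vector v put $w(s)=U(t,s)^\dagger v$. Then $\partial_s|w|^2=4\eta|w_2|^2$, so w and $w_2$ obey the same bounds on (−∞,t]. Duhamel's formula gives

$$v^\dagger Dm(t)[f]=\int_{-\infty}^t\big(\bar w_1f\,m_2-\bar w_2\bar f\,m_1\big)\,ds .$$

Each term contains a square-integrable second component. The modulus is therefore at most $\|f\|_2/\sqrt\eta$.

In the second Duhamel term, adding the directions $e_{jl}$ and $ie_{jl}$ cancels the products without a complex conjugate. What remains is

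$$\mathcal G_jm(t)=-\iint_{s'<s<t}U(t,s)\,\mathrm{diag}\Big(V_j(s,s')U_{22}(s,s'),\ \overline{V_j(s,s')}\,U_{11}(s,s')\Big)\,m(s')\,ds'\,ds .$$

Its norm is at most $\rho_j/2$.

Letting t → ∞ gives the claims for $a=m_1(+\infty)$. The reflection $q(t)\mapsto\overline{q(-t)}$ exchanges m and n and swaps their components, which gives the claims for n. ∎

The first row of U(∞,t) is $(n_2,-n_1)$. Duhamel's formula therefore also gives the familiar identities

$$Da[f]=\int(f\,m_2n_2+\bar f\,m_1n_1)\,dt,\qquad a'=-2i\int n_1m_2\,dt. \tag{S2}$$

By (S1), $\int_0^\infty|m_2|^2\le|m(0)|^2/(4\eta)$ and $\int_{-\infty}^0|n_1|^2\le|n(0)|^2/(4\eta)$. Splitting the last integral in (S2) at t = 0 and applying Cauchy–Schwarz yields

$$2\eta|a'(\xi)|\le|m(0,\xi)|+|n(0,\xi)|. \tag{S3}$$

## S2. Proof of Theorem 1

**Normalisation.** Use the scaling, translation and Galilean symmetries of (1) to arrange $\xi_k=i$ and $t_k=0$. This replaces $N_0$ by $N_0/\eta_k$ and L by $\eta_k^2L$, and leaves ρ and $\delta=\delta_k$ unchanged. The expression inside the modulus in (4) becomes the final value of $\lambda=\log(b_k/b_k^0(z))$, where $b_k^0(z)$ is the noiseless norming constant.

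At each amplifier, replace the Gaussian coefficients by complex Brownian motions run for unit time. The signal then follows a continuous path, consisting alternately of NLSE flow and finite-dimensional diffusion with generator $\mathcal G_j$.

Suppose $[F]\le\gamma$ along this path. The real and imaginary parts of the martingale in Itô's formula for F each have total quadratic variation at most $\gamma^2N_0/2$. By the exponential martingale inequality, this martingale stays below $\gamma x\sqrt{2N_0}$ in modulus, except with probability $4e^{-x^2}$.

**Part (a).** Both a(i) and a′(i) are conserved by the NLSE flow. Lemma 5 and Cauchy's estimate on the circle |ξ − i| = 1/2 give $[a'(i)]\le3$ and $|\mathcal G_ja'(i)|\le\rho_j$. Therefore, except with probability $8e^{-x^2}$,

$$|a(i)|<\kappa,\qquad|a'(i)-a'_{\rm in}(i)|<3\kappa \tag{S4}$$

along the whole path. Since $|a'_{\rm in}(i)|=\delta/2$ and $\kappa\le\delta^2/80$, we have $|a'(i)|\ge0.46\,\delta$.

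Because |a| ≤ 1, we have |a″| ≤ 3 for |ξ − i| ≤ 1/20. On any circle |ξ − i| = r with $4\kappa/\delta\le r\le\delta/20$,

$$|a(\xi)-a'(i)(\xi-i)|\le\kappa+\tfrac32r^2\le0.33\,\delta r<|a'(i)|\,r .$$

Rouché's theorem proves (a). At the zero we also have $|a'|\ge\delta/4$.

**Part (b).** Take C ≥ 80, so that the hypothesis of (a) holds. Stop the path when (S4) first fails or |Re λ| reaches 1. Until then the zero ξ = ξ(q) is a smooth function of q.

Introduce the bilinear form

$$\langle F,H\rangle_j=\tfrac12\sum_l\big(DF[e_{jl}]\,DH[e_{jl}]+DF[ie_{jl}]\,DH[ie_{jl}]\big),\qquad|\langle F,H\rangle_j|\le\sigma_j[F][H].$$

For F analytic in ξ, the chain rule reads

$$\mathcal G_j\{F(\xi(q))\}=(\mathcal G_jF)(\xi)+F'\,\mathcal G_j\xi+\langle F',\xi\rangle_j+\tfrac12F''\langle\xi,\xi\rangle_j. \tag{S5}$$

By Cauchy's estimates, the bounds of Lemma 5 hold up to absolute factors for the first two ξ-derivatives near ξ = i. Differentiating a(ξ(q)) = 0 and applying (S5) gives

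$$[\xi]\le C/\delta,\qquad|\mathcal G_j\xi|\le C(\rho_j/\delta+\sigma_j/\delta^3).$$

By (S5), the same bounds hold for each component of m(0,ξ(q)) and n(0,ξ(q)).

Now $m(0)=b_kn(0)$ with $e^{-1}\le|b_k|\le e$. By (S3), there is an index r for which both $|m_r(0)|$ and $|n_r(0)|$ are at least cδ. Locally $\log b_k=\log m_r(0)-\log n_r(0)$, so

$$[\log b_k]\le C/\delta^2,\qquad|\mathcal G_j\log b_k|\le C(\rho_j/\delta^2+\sigma_j/\delta^4).$$

Except with probability $4e^{-x^2}$, the amplifiers therefore change λ by at most

$$C\big(x\sqrt{N_0}+\rho+N_0/\delta^2\big)/\delta^2\le C\kappa/\delta^2 .$$

Here we used $\sqrt{N_0}\le\kappa\le\delta^2$.

Between amplifiers, $d\lambda/dz=2i(\xi^2+1)$. By (a), the fibre sections contribute at most CLκ/δ in total.

Thus |λ| ≤ β ≤ 1/2 up to the stopping time. On the event (S4), the path is therefore never stopped. ∎

## S3. Proof of Proposition 2

By (S2),

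$$v_k=|a'(\xi_k)|^{-2}\int\big(|m_1n_1|^2+|m_2n_2|^2\big)\,dt .$$

By (S1) the integral is at most $1/(2\eta_k)$. This gives the upper bound.

For an N-soliton signal, the dressing formula [2] expresses the matrix with columns m and n as $\Pi_N(t,\xi)$, where

$$\Pi_0=I,\qquad\Pi_j=\Big(I+\Big(\frac{\xi-\xi_j}{\xi-\bar\xi_j}-1\Big)P_j\Big)\Pi_{j-1}.$$

Here $P_j(t)$ is the orthogonal projector onto $\Pi_{j-1}(t,\xi_j)(1,-b_je^{2i\xi_jt})^{\mathsf T}$.

Let all $b_j=1$ and t = 0. By induction, every $P_j$ equals the projector P onto (1,−1). Hence $\Pi_N(0,\xi_k)=I-P$, and $|m(0)|^2=|n(0)|^2=1/2$.

At the eigenvalue, $|m|=e^{-2\eta_kt}|n|$. The monotonicity in (S1) then gives $|m||n|\ge\frac12e^{-2\eta_k|t|}$. Since m and n are parallel, the integrand is at least $|m|^2|n|^2/2$. The integral is therefore at least $1/(16\eta_k)$, which gives the lower bound. ∎

## S4. Construction of the blocks

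We use Lagrange interpolation with a function of sine type [20], together with two balancing choices of signs.

**Eigenvalues.** Choose $x_k=\pm u_k$ successively, with sign opposite to that of the preceding partial sum (plus if that sum is zero). All partial sums of the $x_k$ then lie in [−1/4, 1/4]. Put $\xi_k=k+x_k+i(A+y_k)$, with A ≥ 2.

Fix a smooth even probability density χ supported in [−1,1], and define

$$h(\xi)=\int\chi(s)e^{i\xi s/N}ds,\qquad G=hG_0,$$

$$G_0(\xi)=\Big(1-\frac{\cos2\pi\xi}{\cosh2\pi A}\Big)\prod_k\frac{(\xi-\xi_k)(\xi-\bar\xi_k)}{(\xi-k-iA)(\xi-k+iA)} .$$

The function $G_0$ is entire of exponential type 2π and real on ℝ. We claim that

$$|G_0|\le C\ \text{ on }\mathbb R,\qquad|G'(\xi_k)|\ge c. \tag{S6}$$

The product consists of factors $1-(x_k\pm iy_k)/(X+iY)$, with X = Re ξ − k and Y = Im ξ ∓ A. Take ξ real, or take $\xi=\xi_l$ and omit the one factor that vanishes there. Then |X + iY| ≥ 3/4, and the logarithm of the modulus of each factor is

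$$-\frac{x_kX\pm y_kY}{X^2+Y^2}+O\Big(\frac1{X^2+Y^2}\Big).$$

The terms containing $y_k$, and the remainders, have absolutely bounded sums over k. The terms containing $x_k$ have a bounded sum by summation by parts, because $X/(X^2+Y^2)$ has bounded variation in k. So the modulus of the product lies between c and C.

At $\xi_l$, put $\zeta=x_l+iy_l$. The remaining factor in $G_0'(\xi_l)$ has modulus

$$\frac{|1-e^{-2\pi i\zeta}|}{|\zeta|}\cdot\frac{|e^{2\pi A}-e^{-2\pi A+2\pi i\zeta}|}{2\cosh2\pi A}\ge c ,$$

with the limiting value understood at ζ = 0. For large N we also have $|h(\xi_l)|\ge1/2$. This proves (S6).

**Continuous spectrum.** Put

$$d_k=e^{\lambda_k}/G'(\xi_k),\qquad d_k'=e^{-\bar\lambda_k}/G'(\bar\xi_k).$$

These numbers are bounded by (S6). Split the indices into consecutive groups g of length $K=\lceil N^{1/4}\rceil$, the last possibly shorter.

The Bárány–Grinberg theorem [21] states that any finite sequence of vectors of norm at most 1 in $\mathbb R^d$ can be given signs so that all partial sums have norm at most 2d. Within each group, use it to choose signs $s_k$ for which the partial sums of $s_k(d_k,d'_k)$ are bounded. All signs in any one group may still be reversed together. Define

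$$b(\xi)=G(\xi)\sum_gR_g(\xi),\qquad R_g(\xi)=\sum_{k\in g}s_k\Big(\frac{d_k}{\xi-\xi_k}+\frac{d'_k}{\xi-\bar\xi_k}\Big). \tag{S7}$$

This function is entire of type at most τ = 2π + 1/N, and it is Schwartz on ℝ. By construction,

$$b(\xi_k)=s_ke^{\lambda_k}=:b_k,\qquad b(\xi_k)\overline{b(\bar\xi_k)}=1 .$$

Let $D_g(\xi)$ be the distance from ξ to the eigenvalues of group g, and let $D=\min_gD_g$. For η ≥ 0 and D ≥ 1, summation by parts gives

$$|R_g|\le C\Big(\frac1{D_g}+\sum_{k\in g}|\xi-\xi_k|^{-2}\Big)\le\frac C{D_g},\qquad\sum_g|R_g|\le C\Big(\frac1D+\frac{\log N}K\Big). \tag{S8}$$

On the real axis D ≥ A − 1/4. Thus, for large N and $A\ge A_0$,

$$|b|\le C|h|/A\le\tfrac12\ \text{ on }\mathbb R,\qquad\int_{|\omega|>N/2}|b|\,d\omega\le CN^{3/4}\log N. \tag{S9}$$

Let q be the signal with scattering data $(b,\xi_k,b_k)$. It satisfies Theorem 3(a).

Theorem 2.6 of [19] states the following. Suppose b is the Fourier transform of an integrable function supported in [−τ,τ], and |b| < 1 on ℝ. Suppose the eigenvalues are zeros of $1-b(\xi)\overline{b(\bar\xi)}$, with norming constants $b(\xi_k)$. Then q vanishes for |t| > τ/2.

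These hypotheses hold here by the Paley–Wiener theorem. By (2) and (S9), the continuous spectrum has energy at most $CN/A^2$. This proves Theorem 3(b), for every choice of the group signs.

**Lower bounds on a.** The exponential factor in (2) has modulus at least $\sqrt3/2$. Moreover,

$$\log\Big|\frac{\xi-\bar\xi_j}{\xi-\xi_j}\Big|^2\le\frac{4\eta\eta_j}{|\xi-\xi_j|^2}.$$

For D ≥ 1/8 the sum over j is at most $CA\eta/D\le CA^2$. The same estimate holds at $\xi_k$ when the term j = k is omitted. Hence

$$|a(\xi)|\ge c_A\ \text{ if }D(\xi)\ge\tfrac18,\qquad\delta_k\ge c_A. \tag{S10}$$

## S5. Duration and bandwidth along the line

We now choose the group signs and prove Theorem 3(c). In this section constants may depend on A and ℓ.

**Contour identities.** The identities below are forms of the standard reconstruction and Wronskian relations [2,22]. Write

$$r=b/a,\qquad\vartheta=e^{2i\xi t+2i\xi^2z},\qquad M=\int_t^\infty|q(z,s)|^2ds .$$

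On the real axis the scattering relation is

$$m/a-r\vartheta n=(\bar n_2,-\bar n_1). \tag{S11}$$

The left side is analytic in the upper half-plane, since its poles cancel by $b(\xi_k)=b_k$. The right side extends analytically to the lower half-plane. As ξ → ∞,

$$\frac ma=\binom10+\frac1{2i\xi}\binom{-M}{\bar q}+O(\xi^{-2}),\qquad n=\binom01+\frac1{2i\xi}\binom qM+O(\xi^{-2}).$$

Put Ω = N/2 + 2. Let $\Gamma_Y$ be the real axis with the segment [−Ω,Ω] replaced by the other three sides of the rectangle of height Y ≥ A + 2.

Subtract (1,0) from (S11) and integrate, taking principal values at infinity. Close the integral of m/a upwards from $\Gamma_Y$, and that of the right side downwards from ℝ. This gives

$$\pi M=\int_{\Gamma_Y}r\vartheta n_1\,d\xi,\qquad\pi\bar q=-\int_{\Gamma_Y}r\vartheta n_2\,d\xi. \tag{S12}$$

Let a tilde denote a second signal of the same construction. For j = 1, 2 put $f_j=m_j\tilde n_j/a-n_j\tilde m_j/\tilde a$.

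By (S11), the two functions $f_j-(r-\tilde r)\vartheta n_j\tilde n_j$ are analytic in the upper half-plane and are complex conjugates of each other on ℝ. Also $f_1\sim(\tilde q-q)/(2i\xi)$ and $f_2\sim(\bar q-\bar{\tilde q})/(2i\xi)$. Integration gives

$$\pi(q-\tilde q)=I_1-\bar I_2,\qquad I_j=\int_{\Gamma_Y}(r-\tilde r)\vartheta n_j\tilde n_j\,d\xi .$$

Since $|n|,|\tilde n|\le1$,

$$|q-\tilde q|\le\frac1\pi\int_{\Gamma_Y}|r-\tilde r|\,|\vartheta|\,|d\xi|. \tag{S13}$$

**Duration.** The Phragmén–Lindelöf principle gives $|b|\le e^{\tau\eta}$ in the upper half-plane. Suppose $t\ge\tau/2+2\Omega z+N^{-1/2}$. By (S10), $|r\vartheta|\le Ce^{-2\eta/\sqrt N}$ on the three sides of the rectangle. Letting Y → ∞ in (S12) and using (S9), we obtain

$$M+|q|\le CN^{3/4}\log N. \tag{S14}$$

The reflected signal $\overline{q(-t)}$ has the same a, has $\overline{b(\bar\xi)}$ in place of b, and evolves with z reversed. The same estimate therefore holds on the left. Since E ≥ cN, this proves the statement about duration.

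**Peak amplitude.** Reverse the signs of each group independently with probability 1/2. Fix $\Gamma=\Gamma_{A+2}$, |t| ≤ π + ℓ + 1 and z ≤ ℓ/N. Then |ϑ| and $|G_0|$ are bounded on Γ.

Reversing one group changes b by $\pm2GR_g$. By (S8), this change has norm at most CK in $L^1$ and in $L^{16/15}$, both on Γ and on ℝ.

By (2), $\log(a/\tilde a)$ is the Cauchy integral of a function bounded by $C|b-\tilde b|$. M. Riesz's theorem and the Carleson embedding theorem [23] bound its $L^{16/15}(\Gamma)$ norm by CK. The embedding applies because arc length on the three sides of the rectangle is a Carleson measure with an absolute constant.

Also $\|\tilde b\|_{L^{16}(\Gamma)}\le CN^{1/16}$ by (S8). Hölder's inequality, (S10) and (S13) now give

$$|q-\tilde q|\le CKN^{1/16}.$$

Reversing all groups changes q to −q, so q(z,t) has mean zero. The squared changes sum, over all groups, to at most $C(N/K)K^2N^{1/8}\le CN^{11/8}$. McDiarmid's inequality [24], applied to the real and imaginary parts, yields

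$$\Pr\big(|q(z,t)|>N^{3/4}\big)\le4\exp(-cN^{1/8}).$$

On this range of (z,t), differentiate (S12) using the equation for n. This gives $|q|\le CN$, $|q_t|\le CN^2$ and $|q_{tt}|\le CN^3$. Equation (1) then gives $|q_z|\le CN^3$.

Take a union bound over a grid of spacing $N^{-3}$, and use (S14) outside the range. For large N, some choice of group signs satisfies

$$q_{\max}:=\sup_{t\in\mathbb R,\ 0\le z\le\ell/N}|q|\le CN^{3/4}\log N .$$

We fix such a choice.

**Bandwidth.** Let ξ = Nζ, with ζ fixed in the upper half-plane. The ratio $\varrho=m_2/m_1$ satisfies

$$\varrho_t=2i\xi\varrho-\bar q-q\varrho^2,\qquad\varrho(-\infty)=0,\qquad\log a=\int q\varrho\,dt .$$

For large N we have $\eta\ge2q_{\max}$, and the equation implies $|\varrho|\le q_{\max}/\eta$. By Young's inequality, dropping the term $q\varrho^2$ changes ϱ by at most $\|q\|_2\,q_{\max}^2/(2\eta^3)$ in $L^2$. Solving the resulting linear equation gives

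$$\log a(\xi)=-\frac1{2i}\int\frac{d\mu(\omega)}{\omega-\xi}+O\Big(\frac{E\,q_{\max}^2}{\eta^3}\Big),\qquad d\mu=\frac1\pi\Big|\int qe^{2i\omega t}dt\Big|^2d\omega .$$

The error is o(1).

By (2), the same representation holds with error O(1/N) when μ is replaced by the measure ν that has mass $4\eta_k$ at each $\omega_k$ and density $-\pi^{-1}\log(1-|b|^2)$. Both measures have total mass E.

Divide both frequency and mass by N. Along any sequence of blocks and distances with N → ∞, the rescaled ν has a weakly convergent subsequence. By (S9) and the spacing of the $\omega_k$, its limit is supported in [−1/2, 1/2] and has no atoms.

The rescaled μ has the same limiting Stieltjes transform and the same mass, so it has the same weak limit. Hence μ(|ω| > N/2) = o(N), uniformly. The band |ω| ≤ N/2 has width N/π in ordinary frequency. This completes the proof of Theorem 3. ∎

## S6. Proof of Theorem 4

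Constants here depend only on A. We may assume that $N_0$ is small, since otherwise (6) holds with a single codeword after enlarging $C_A$.

**Estimating the eigenvalues.** For each k, the receiver inspects the square of half-side 3/8 centred at k + iA. If the square contains exactly one zero of $a_{\rm out}$, counted with multiplicity, the receiver takes it as $\hat\xi_k$. Otherwise it takes the centre of the square.

By (S10), $|a_{\rm in}|\ge c$ on the boundary of the square. Lemma 5 and Itô's formula give

$$\mathbb E|a_{\rm out}(\xi)-a_{\rm in}(\xi)|^2\le C(N_0+\rho^2)\le CN_0$$

on the surrounding circle of radius 1. Cauchy's formula extends this bound to the supremum over the square. By Markov's inequality and Rouché's theorem, the square contains exactly one zero except with probability $CN_0$.

Theorem 1(a) and (S10) now give

$$\Pr\big(|\hat\xi_k-\xi_k|>Cx\sqrt{N_0}\big)\le8e^{-x^2}+CN_0\qquad(1\le x\le c/\sqrt{N_0}).$$

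The error is always bounded, so integrating this tail yields $\mathbb E|\hat\xi_k-\xi_k|^2\le CN_0$. The estimates $|\mathrm{Re}\,\hat\xi_k-k|$ of $u_k$ and $\mathrm{Im}\,\hat\xi_k-A$ of $y_k$ obey the same bound.

**Estimating the norming constants.** Suppose the exact $\xi_k$ is known. Estimate $\lambda_k$ modulo πi by

$$\hat\lambda_k=\log\hat b_k-2i\xi_k^2L-4i\omega_kL(\hat\xi_k-\xi_k),$$

with the real part clipped to [−1,1]. Take $\hat\lambda_k=0$ if no unique zero was found. Since $|t_k|\le1$, Theorem 1(b) and the same tail integration bound the mean squared error by $CN_0(1+L)^2$.

**The codebook.** By Markov's inequality, each of the following holds except with probability p/2:

- the Euclidean error in $(u_k,y_k)_k$ is less than $R_1=\sqrt{CNN_0/p}$;
- the Euclidean error in $(\lambda_k)_k$ is less than $R_2=(1+L)R_1$.

Choose a maximal $2R_1$-separated set in $([0,\frac14]\times[-\frac14,\frac14])^N$ and a maximal $2R_2$-separated set in $([-1,1]\times\mathbb R/\pi\mathbb Z)^N$. The codebook consists of the blocks of Theorem 3 whose data lie in the product of these sets.

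The receiver first decodes $(u_k,y_k)_k$ to the nearest point of the first set. This determines every $\xi_k$, including its sign choice. It then decodes $(\lambda_k)_k$ to the nearest point of the second set. For each codeword, the total error probability is at most p.

A ball of radius 2R in $\mathbb R^{2N}$ has volume $(4\pi R^2)^N/N!\le(4\pi eR^2/N)^N$. By maximality, the two sets therefore contain at least

$$\Big(\frac{cp}{N_0}\Big)^N\qquad\text{and}\qquad\max\Big\{1,\ \Big(\frac{cp}{N_0(1+L)^2}\Big)^N\Big\}$$

points, respectively. Since WT = 2N and $S\le C/N_0$, taking logarithms gives (6). ∎
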